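\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bth}{\boldsymbol{\theta}}

\title{The exact minimax risk of estimating\\ the proportion of false null hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among $m$ independent tests, suppose that at least a fraction $p$ of the null hypotheses are false and that every effect has size at least $u$. We prove that, as $mp^2\to\infty$, the minimax mean relative error in estimating the proportion of false null hypotheses is
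\[
\min\{1/\cosh(uT),\,(1-p)/(1+p)\}+o(1),
\]
and we determine the speed $T$, including its leading constant. The result holds for natural exponential families with regular tails, among them all eleven non-Binomial families with cubic variance function, and for the Gaussian, Cauchy, Logistic and Hyperbolic Secant location families. It gives a necessary and sufficient condition for uniform consistency, and one estimator that knows neither $u$ nor $p$ is consistent whenever the condition holds. Compared with the estimators of Chen (2019), the speed rises from $\sqrt{\ln m}$ to $\ln m/\ln\ln m$ for the Poisson family. A separate argument raises it from $\ln m$ to $(mp^2)^{1/3}$ for the Laplace family.

\medskip\noindent\emph{Keywords:} entire functions of exponential type; minimax risk; natural exponential family; potential theory; proportion of false null hypotheses.
\end{abstract}

\section{Introduction}

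Procedures that control the false discovery rate gain power from knowing how many null hypotheses are false, and local false discovery rates cannot be computed without this number. Chen \cite{Chen} extended the Fourier estimator of Jin \cite{Jin} to a general scheme: find a kernel $K$ whose expectation approximates the indicator of the null parameter, and average $1-K$ over the data. The main theorems of \cite{Chen} build such kernels for three kinds of families and give sufficient conditions for uniform consistency. They leave open whether these conditions are necessary, how the estimators can be tuned from the data, and whether other natural exponential families (NEFs) can be treated. We answer these questions and find the exact limit of the minimax risk.

\subsection{A brief review of related work}

The sequel \cite{Chen2} treats composite nulls. It also shows that the moment construction of \cite{Chen} applies to no NEF other than the Gamma family.

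The optimality results known to us are mostly Gaussian and hold up to constants. Cai and Jin \cite{CJ} found minimax rates when the effects have a smooth density, and \cite{CJL} studied very sparse two-point mixtures. Carpentier and Verzelen \cite{CV} found the separation rates for testing the number of nonzero Gaussian means, so the \emph{order} of our speed for unbounded Gaussian means is implicit in their work. Brennan, Vinayak and Jamieson \cite{BVJ} gave a conservative estimator for general families and analysed it for two-point Gaussian mixtures. For compactly supported Gaussian mixtures, \cite{NLBH} recently showed that the mass of an atom with a fixed gap is estimable at the rate $\exp(-c\ln m/\ln\ln m)$, which is sharp up to the value of $c$. The orders $\ln m$ and $\ln m/\ln\ln m$ also occur in the estimation of mixing densities \cite{Zhang,Hen} and of other functionals \cite{CL,Ali}.

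We borrow several ideas. The duality between kernels and pairs of priors is that of \cite{DL,PW}, and it was used with Chebyshev polynomials in \cite{CL,WY}. Our extremal function is the Dolph--Chebyshev pattern \cite{Dolph,vdM}. Extending a local peak by solving a $\bar\partial$-equation is a standard device in complex geometry \cite{Tian}. Maximizing lower confidence bounds goes back at least to \cite{MR}.

\subsection{Main contributions and summary of results}

\begin{itemize}
\item We find the limit of the minimax risk whenever $mp^2\to\infty$, however slowly (Theorem~\ref{thm:main}). We know of no earlier exact constant for this problem, even for Gaussian data.
\item We give a necessary and sufficient condition for uniform consistency. It covers every example family for which \cite{Chen} constructs an estimator (Corollary~\ref{cor:iff} and Proposition~\ref{prop:laplace}).
\item We construct an estimator without tuning parameters that is asymptotically optimal among conservative estimators (Theorem~\ref{thm:adapt}).
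\item We cover the Inverse Gaussian, Ressel and Hyperbolic Cosine families, for which \cite{Chen} has no estimator.
\end{itemize}

In Table~\ref{tab}, a speed $T$ means that consistency holds when $uT\to\infty$.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Family & Type & Speed in \cite{Chen} & Optimal speed\\ \hline
Poisson; Gaussian with bounded means & L & $\sqrt{\ln m}$ & $\ln N/\ln\ln N$\\
Negative Binomial, Abel, Tak\'acs, Gamma & E & $\ln m$ & $\ln N$\\
Strict Arcsine, Large Arcsine & E & kernel only & $\ln N$\\
Inverse Gaussian, Ressel, Hyperbolic Cosine & E & no estimator & $\ln N$\\
Gaussian with unbounded means & G & $\sqrt{\ln m}$ & $\sqrt{\ln N}$\\
Cauchy, Logistic, Hyperbolic Secant & S & $\ln m$ & $\ln N$\\
Laplace & -- & $\ln m$ & $N^{1/3}$\\ \hline
\end{tabular}
\caption{Orders of the speeds, with $N=mp^2$. The speeds of \cite{Chen} require $N$ to be at least a positive power of $m$.}
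\label{tab}
\end{table}

\subsection{Notations and conventions}

We write $\iota=\sqrt{-1}$, $\sinc z=\sin(z)/z$, $\phi$ for the standard Normal density and $dA$ for area measure. Constants $C$ may change from line to line. They may depend on the family and on fixed auxiliary numbers such as $\delta$ and $\tau$, but never on $m$, $u$ or $p$. Both $u$ and $p$ may vary with $m$. A set or function on $\C$ is symmetric if it is invariant under conjugation. For potential theory we refer to \cite{Ran}.

\subsection{Organization of paper}

Section~\ref{sec:problem} states the problem and Section~\ref{sec:types} defines the families and their speeds. Section~\ref{sec:risk} gives the minimax risk, Section~\ref{sec:adapt} the adaptive estimator, and Section~\ref{sec:disc} a discussion. All proofs are in the appendices.

\section{The estimation problem and the choice of kernel}\label{sec:problem}

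Let $\{G_\theta:\theta\in I\}$ be a known family, where $I$ is a closed interval with the null value $0$ in its interior. We observe independent $z_i\sim G_{\theta_i}$, $1\le i\le m$, and estimate $\pi_{1,m}=m^{-1}\#\{i:\theta_i\ne0\}$. For $p\in(0,1]$ put
\[
J_u=\{\theta\in I:|\theta|\ge u\},\qquad
\mathcal Q_m(u,p)=\{\bth\in(\{0\}\cup J_u)^m:\pi_{1,m}\ge p\}.
\]
When we use $\mathcal Q_m(u,p)$ we assume $0<u\le u_0$. Here $u_0\le1$ is fixed and so small that $\pm u_0\in I$ and $\chi^2(G_{u_0}\|G_0)<\infty$. The minimax risk over all estimators is
\[
R_m(u,p)=\inf_{\hat\pi}\sup_{\bth\in\mathcal Q_m(u,p)}\E\,|\hat\pi/\pi_{1,m}-1| .
\]
An estimator is \emph{uniformly consistent} if $\hat\pi/\pi_{1,m}\to1$ in probability, uniformly on $\mathcal Q_m(u,p)$. Throughout,
\[
N=mp^2,\qquad \ell=\tfrac12\ln N,\qquad \rho=\frac{\ln(N/p)}{\ln N}.
\]

For a real Borel function $K$ define
\[
\psi_K(\theta)=\int K\,dG_\theta,\quad
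\hat\varphi(K)=\frac1m\sum_{i=1}^m\{1-K(z_i)\},\quad
\|K\|_p^2=\E_0K^2+p\sup_{\theta\in I}\E_\theta K^2 .
\]
Independence gives
\begin{equation}\label{var}
\mathbb V\{\hat\varphi(K)\}\le m^{-1}\max\{1,\pi_{1,m}/p\}\,\|K\|_p^2 .
\end{equation}
In \cite{Chen}, $\psi_K$ is prescribed and the integral equation for $K$ is solved in closed form. We choose $K$ by a convex program instead. Let
\[
\mathcal K(N,p)=\{K:\ \psi_K(0)=1,\ \psi_K\ge0\text{ on }I,\ \|K\|_p\le2+\sqrt N(\ln N)^{-4}\},
\]
\[
e(u,N,p)=\inf_{K\in\mathcal K(N,p)}\ \sup_{\theta\in J_u}\psi_K(\theta).
\]
The constant $1$ belongs to $\mathcal K(N,p)$, so $e\le1$. If $\psi_K(0)=1$, $0\le\psi_K\le\bar e$ on $J_u$, and all nonzero $\theta_i$ lie in $J_u$, then
\begin{equation}\label{bias}
(1-\bar e)\pi_{1,m}\le\E\hat\varphi(K)\le\pi_{1,m}.
\end{equation}

\section{Four types of families and their speeds}\label{sec:types}

After a reparametrization, an NEF has the form $G_\theta(dx)=e^{\theta x}\beta(dx)/L(\theta)$ with $\beta=G_0$. Let $\Theta=(\theta_-,\theta_+)$ be the interior of the set where $L$ is finite. For an NEF we take a compact $I=[a,b]\subset\Theta$. We call $\beta$ \emph{lattice} if $\beta=\sum_{j\ge0}\beta_j\delta_j$. Put $\zeta(\theta)=e^\theta-1$ in the lattice case and $\zeta(\theta)=\theta$ otherwise. Let $\hat I=\zeta(I)$, with end points $\hat a<0<\hat b$.

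\begin{definition}\label{def}
\textbf{Type E} (exponential tails) consists of the NEFs with $\theta_+<\infty$ that satisfy one of the following.
\begin{itemize}
\item[(E1)] $\beta$ is lattice and $\ln\beta_j=-\theta_+j+o(j)$.
\item[(E2)] $\beta$ has a density $f$ on $[0,\infty)$ and $\ln f(x)=-\theta_+x+o(x)$ as $x\to\infty$.
\item[(E3)] $\theta_->-\infty$, $\beta$ has a density $f$ that is bounded away from $0$ on compact sets, and $\ln f(x)=-\theta_\pm x+o(|x|)$ as $x\to\pm\infty$.
\end{itemize}
\textbf{Type L} (light tails) consists of the NEFs that satisfy one of the following.
\begin{itemize}
\item[(L1)] $\beta$ is lattice and $-\ln\beta_j\sim\gamma j\ln j$ for some $\gamma>0$.
\item[(L2)] $\beta$ has a density $f$, and for some $\alpha>1$ we have $-\ln f(x)=x^{\alpha+o(1)}$ and $\beta((-\infty,-x])\le\exp(-x^{\alpha+o(1)})$ as $x\to\infty$. Here we put $\gamma=2(1-1/\alpha)$.
\end{itemize}
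\textbf{Type S} consists of the location families with densities $f(x-\theta)$ and $I=\R$ such that, for some $s_0>0$:
\begin{itemize}
\item $f$ is holomorphic on the strip $|\Im z|<s_0$;
\item for each $s<s_0$ there is $C$ with $|f(x+z)|\le Ce^{C|\Re z|}f(x)$ for $x\in\R$ and $|\Im z|\le s$;
\item the characteristic function $\hat f$ has no real zeros and $|\hat f(t)|\ge\exp\{-s_0|t|-o(|t|)\}$.
\end{itemize}
\textbf{Type G} is the family $\mathcal N(\theta,1)$ with $I=\R$.
\end{definition}

For Types E and G the speed involves an obstacle problem. For (E2) and (E3) let
\[
D_0=\{\theta_-<2\Re\zeta<\theta_+\},\qquad D=\{\theta_-+a<2\Re\zeta<\theta_++b\}.
\]
For (E1) let $D_0=\{|1+\zeta|^2<e^{\theta_+}\}$ and $D=\{|1+\zeta|^2<e^{\theta_++b}\}$. For Type E and $\rho\ge1$, the obstacle is $Q_\rho=1$ on $D_0$ and $Q_\rho=\rho$ on $D\setminus D_0$. For Type G let $D=\C$ and
\[
Q_\rho(\zeta)=\min\{1+|\zeta|^2/2,\ \rho+(\Im\zeta)^2/2\}.
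\]
In both cases define
\begin{equation}\label{obst}
v_\rho=\sup\{v:\ v\text{ subharmonic on }D,\ v\le Q_\rho,\ v\le0\text{ on }\hat I\},\qquad
\kappa(\rho)=\lim_{y\downarrow0}\frac{v_\rho(\iota y)}{y}.
\end{equation}
The \emph{speed} $T=T(N,p)$ is
\begin{equation}\label{speed}
T=\kappa(\rho)\,\ell\ \ \text{(E)},\qquad
T=\frac{\ln N}{\gamma\,(|\hat a|\hat b)^{1/2}\ln\ln N}\ \ \text{(L)},\qquad
T=\frac{\ell}{s_0}\ \ \text{(S)},\qquad
T=\kappa(\rho)\sqrt\ell\ \ \text{(G)}.
\end{equation}

\begin{lemma}\label{lem:kappa}
The function $v_\rho$ is nonnegative, symmetric and subharmonic, is at most $Q_\rho$, and tends to $0$ uniformly as $\dist(\zeta,\hat I)\to0$. Uniformly in $\rho\geq 1$,
\begin{equation}\label{slope}
v_\rho(\zeta)=\{\kappa(\rho)+O(|\zeta|)\}\,|\Im\zeta|\qquad(\zeta\to0).
\end{equation}
The function $\kappa$ is positive, bounded and nondecreasing, and $\kappa(\rho)/\rho$ is nonincreasing.

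For Type G, $\kappa(1)=\sqrt2$. For Type E, let $\varphi$ map $D$ conformally onto the unit disc, increasing on the real axis, with $\varphi(\hat I)=[-r,r]$. With $x=\varphi(0)$,
\[
\kappa(1)=\frac{\varphi'(0)}{\sqrt{(r^2-x^2)(1-r^2x^2)}}
\left\{\int_0^1\frac{dy}{\sqrt{(r^2+y^2)(1+r^2y^2)}}\right\}^{-1}.
\]
\end{lemma}

Thus the order of $T$ depends on $N$ only. Multiplying $N$ and $p$ by factors bounded away from $0$ and $\infty$ multiplies $T$ by $1+o(1)$. If $p=m^{-o(1)}$, then $\rho\to1$ and the constant is explicit for all four types. For instance, $T\sim\sqrt{\ln m}$ for Type G.

\subsection{Some examples}

\begin{example}
Consider the NEFs with cubic variance functions \cite{LM}. The Poisson family satisfies (L1) and the Gaussian family (L2), both with $\gamma=1$.

Condition (E1) says that $j^{-1}\ln\beta_j$ has a finite limit. For the Negative Binomial, Abel and Tak\'acs families this follows from Stirling's formula. For the two Arcsine families it follows by writing the logarithm of the product defining $\beta_j$ as a Riemann sum.

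The Gamma, Inverse Gaussian and Ressel densities behave like $Cx^{k}e^{-\theta_+x}$ at infinity, so they satisfy (E2). The Hyperbolic Cosine density is an exponential tilt of a multiple of $|\Gamma(\sigma/2+\iota x/2)|^2$, so it satisfies (E3). Only the Binomial family remains.
\end{example}

\begin{example}
The Cauchy density with scale $\sigma$ is of Type S with $s_0=\sigma$. So is the Logistic density $(4\sigma)^{-1}\sech^2(x/2\sigma)$, with $s_0=\pi\sigma$, and the Hyperbolic Secant density $\sigma^{-1}\sech(\pi x/\sigma)$, with $s_0=\sigma/2$.
\end{example}

\section{Exact risk, consistency and speed of convergence}\label{sec:risk}

Unless stated otherwise, the family is of one of the four types. The first result provides the kernels.

\begin{proposition}\label{prop:upper}
For every $\tau>0$ and every sequence of pairs $(N,p)$ with $N\to\infty$,
\[
\limsup e(\tau/T,N,p)\le\sech^2(\tau/2).
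\]
\end{proposition}

In particular, $e(u,N,1)\to0$ for each fixed $u$. Section~5 of the arXiv version of \cite{Chen} asserts that no such kernels exist for the Inverse Gaussian family. That assertion is incorrect: the density used in its proof lacks the factor $e^{\theta x}$.

The second result limits all estimators, whether or not they are based on kernels.

\begin{proposition}\label{prop:lower}
Suppose $N\to\infty$, $uT\to\tau<\infty$ and $p\to p_\infty$, and let $\max\{\tanh^2(\tau/2),p_\infty\}<r<1$. Then there are numbers $\pi_-=r\pi_+$ and two priors on $\mathcal Q_m(u,p)$ with the following properties. On the supports of the respective priors, $\pi_{1,m}/\pi_\pm\to1$ uniformly. The two marginal laws $P_\pm$ of $(z_1,\dots,z_m)$ have total variation distance tending to $0$.
\end{proposition}

The two propositions match.

\begin{theorem}\label{thm:main}
If $N=mp^2\to\infty$, then
\[
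R_m(u,p)=\min\left\{\frac1{\cosh(uT)},\ \frac{1-p}{1+p}\right\}+o(1).
\]
The second term is attained by the constant $2p/(1+p)$. The first is attained by $2\hat\varphi(K_m)/(2-e_m)$, where $K_m\in\mathcal K(N,p)$ is any kernel with $e_m:=\sup_{J_u}\psi_{K_m}\le\min\{1,e(u,N,p)+1/m\}$.
\end{theorem}

\begin{corollary}\label{cor:iff}
Suppose $\limsup p<1$. A uniformly consistent estimator on $\mathcal Q_m(u,p)$ exists if and only if $N\to\infty$ and $uT\to\infty$.
\end{corollary}

The Laplace density is not analytic, and its speed is polynomial.

\begin{proposition}\label{prop:laplace}
For the location family of $f(x)=e^{-|x|}/2$ with $I=\R$, suppose $\limsup p<1$. A uniformly consistent estimator on $\mathcal Q_m(u,p)$ exists if and only if $mp^2u^3\to\infty$.
\end{proposition}

\section{An adaptive estimator}\label{sec:adapt}

Enumerate the positive rationals as $\tau_1,\tau_2,\dots$. For $j\ge2$ with $2^j\le\sqrt m$, put $p_j=2^j/\sqrt m$ and $N_j=4^j$. For $k\le j$, choose $K_{j,k}\in\mathcal K(N_j,p_j)$ that attains $e(\tau_k/T(N_j,p_j),N_j,p_j)$ to within $1/j$. Define
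\[
\hat\pi^*=\max\Big\{0,\ \max_{j,k}\big[\hat\varphi(K_{j,k})-p_j/j\big]\Big\}.
\]
This estimator uses only the data and the family $\{G_\theta:\theta\in I\}$.

\begin{theorem}\label{thm:adapt}
\begin{enumerate}
\item Take any sequence $\bth\in I^m$ with $m\pi_{1,m}^2\to\infty$. Put $u_m=\min_{\theta_i\neq0}|\theta_i|$ and $T_m=T(m\pi_{1,m}^2,\pi_{1,m})$. Then
\[
\tanh^2(u_mT_m/2)-o_P(1)\le\hat\pi^*/\pi_{1,m}\le1+o_P(1).
\]
In particular, $\hat\pi^*$ is uniformly consistent on $\mathcal Q_m(u,p)$ whenever $N\to\infty$ and $uT\to\infty$.
\item Suppose $p\to0$, $N\to\infty$ and $uT\to\tau<\infty$. Let $\hat\pi$ be any estimator with $\hat\pi/\pi_{1,m}\le1+o_P(1)$ uniformly on $\mathcal Q_m(u,p)$. Then for each $r>\tanh^2(\tau/2)$ there are $\bth\in\mathcal Q_m(u,p)$ with $\Pr(\hat\pi/\pi_{1,m}\le r)\to1$.
\end{enumerate}
\end{theorem}

So $\tanh^2(uT/2)$ is the largest fraction of the false nulls that a conservative estimator can guarantee to count, and knowing $u$ and $p$ does not increase it.

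\section{Discussion}\label{sec:disc}

The family affects the limiting risk only through $T$. The reason is that, on the scale $1/T$, the functions $\psi_K$ of tolerable variance are asymptotically the bounded entire functions of exponential type $1$.

The results have limits. For NEFs the interval $I$ is fixed and known, and the tails must be regular. Thus we do not cover every abstract family for which \cite{Chen} gives a kernel. When $uT\to\infty$, Theorem~\ref{thm:main} shows that the risk vanishes but does not say how fast. We have not studied dependent data or the finite-sample behaviour of the convex program.

\appendix

\section{Proof of Lemma~\ref{lem:kappa}}

The class in \eqref{obst} contains $0$ and is invariant under conjugation. For Type E, let $h$ be the bounded harmonic function on $D\setminus\hat I$ with boundary values $0$ on $\hat I$ and $1$ on $\partial D$. By the maximum principle, every member of the class is at most $\rho h$. For Type G, the three-lines theorem bounds every member by $(\rho+1/2)|\Im\zeta|$ on $|\Im\zeta|\le1$. Hence the upper regularization of $v_\rho$ vanishes on $\hat I$. Since $Q_\rho$ is upper semicontinuous, this regularization belongs to the class, and so it equals $v_\rho$. This proves the first assertion.

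On a fixed disc about $0$ we have $Q_\rho\le2$ for all $\rho$. By the two-constants theorem, $v_\rho\le1/2$ on a smaller disc $B$ that does not depend on $\rho$. As $Q_\rho\ge1$, Poisson modification shows that $v_\rho$ is harmonic on $B\setminus\R$. By reflection, $\operatorname{sign}(\Im\zeta)v_\rho$ is harmonic and bounded by $1/2$ on $B$. This gives \eqref{slope} and the boundedness of $\kappa$. The monotonicity claims hold because $Q_\rho$ is nondecreasing and $Q_\rho/\rho$ is nonincreasing in $\rho$.

For Type G, $\sqrt2|\Im\zeta|\le Q_1$, and the three-lines theorem gives $v_1\le\sqrt2|\Im\zeta|$ on $|\Im\zeta|\le\sqrt2$. So $\kappa(1)=\sqrt2$. For Type E, $v_1=h$. The integral $\int_0^w\{(r^2-t^2)(1-r^2t^2)\}^{-1/2}dt$ maps the upper half disc onto a rectangle, sending $[-r,r]$ to the bottom side and the semicircle to the top side. So $h\circ\varphi^{-1}$ is the imaginary part of this integral divided by the height of the rectangle. This gives the formula, and $\kappa\ge\kappa(1)>0$. \qed

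\section{Proofs related to the construction of kernels}

We use two classical results.
\begin{itemize}
\item[(F1)] \cite[Section 6.2]{Boas}. An entire function of exponential type at most $1$ that is bounded by $1$ on $\R$ is bounded by $e^{|\Im z|}$. If it is also real on $\R$, it is bounded by $\cosh(\Im z)$.
\item[(F2)] \cite[Theorem 4.4.2]{Hor}. Let $V$ be subharmonic on an open set $\Omega\subset\C$, and let $\int_\Omega|g|^2e^{-V}dA<\infty$. Then $\bar\partial U=g$ has a solution with $\int_\Omega|U|^2e^{-V}(1+|\zeta|^2)^{-2}dA\le\int_\Omega|g|^2e^{-V}dA$.
\end{itemize}
Define the entire function
\[
F_\tau(z)=\frac{1+\cos\sqrt{z^2-\tau^2}}{1+\cosh\tau}.
\]
It has exponential type $1$, with $F_\tau(0)=1$ and $0\le F_\tau\le1$ on $\R$. Moreover $F_\tau(x)\le\sech^2(\tau/2)$ for real $|x|\ge\tau$. By (F1), $|F_\tau(z)|\le e^{|\Im z|}$.

\begin{lemma}\label{lem:peak}
Let $\Omega$ be a symmetric domain. Let $S\subset\Omega\cap\R$ be a closed interval with $0$ in its interior and $\dist(S,\partial\Omega)>0$. Let $v\ge0$ be symmetric and subharmonic on $\Omega$. Assume that $v\to0$ uniformly as $\dist(\zeta,S)\to0$, and that $v(\zeta)\ge\{\kappa_v-o(1)\}|\Im\zeta|$ as $\zeta\to0$.

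Fix $\tau>0$ and $0<\kappa'<\kappa_v$. There are $c,c',C>0$ such that for each $\lambda\ge1$ some holomorphic $\Phi$ on $\Omega$, real on $\Omega\cap\R$, satisfies
\begin{gather}
\int_\Omega|\Phi|^2e^{-2\lambda v}(1+|\zeta|^2)^{-2}dA\le C,\label{peak1}\\
\big|\Phi(\zeta)-F_\tau(\kappa'\lambda\zeta)e^{-c\lambda\zeta^2}\big|\le C(1+\zeta^2)e^{-c'\lambda}\qquad(\zeta\in S).\label{peak2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $\kappa''\in(\kappa',\kappa_v)$ and a closed disc $\{|\zeta|\le r\}\subset\Omega$ on which $v\ge\kappa''|\Im\zeta|$. Put
\[
c=\frac{\kappa''-\kappa'}{2r},\qquad c'=\frac{cr^2}{128},\qquad \Phi_0(\zeta)=F_\tau(\kappa'\lambda\zeta)e^{-c\lambda\zeta^2}.
\]
On the disc, with $y=\Im\zeta$,
\begin{equation}\label{local}
|\Phi_0(\zeta)|\le\exp\{\lambda(\kappa'|y|+2cy^2-c|\zeta|^2)\}\le\exp\{\lambda v(\zeta)-c\lambda|\zeta|^2\}.
\end{equation}
Let $\chi$ be a smooth cutoff supported in the disc and equal to $1$ for $|\zeta|\le r/2$. By (F2) and \eqref{local}, there is $U$ with $\bar\partial U=\Phi_0\bar\partial\chi$ and
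\[
\int_\Omega|U|^2e^{-2\lambda v}(1+|\zeta|^2)^{-2}dA\le Ce^{-c\lambda r^2/2}.
\]
Then $\Phi=\chi\Phi_0-U$ is holomorphic and satisfies \eqref{peak1}.

Choose $s<\min\{r/8,\dist(S,\partial\Omega)\}$ so that $v\le c'$ within distance $s$ of $S$. For $\zeta\in S$ we apply the sub-mean inequality on the disc of radius $s$ about $\zeta$.

If $|\zeta|\le r/4$, then $U=\Phi_0-\Phi$ is holomorphic on that disc. Hence $|U(\zeta)|^2\le Ce^{2c'\lambda-c\lambda r^2/2}\le Ce^{-2c'\lambda}$.

If $|\zeta|>r/4$, that disc lies outside $\{|\zeta|\le r/8\}$. On this exterior region, \eqref{local} bounds the weighted integral of $|\Phi|^2$ by $Ce^{-4c'\lambda}$. Hence $|\Phi(\zeta)|\le C(1+\zeta^2)e^{-c'\lambda}$. Also $|\Phi_0(\zeta)|\le e^{-c\lambda r^2/16}$.

This proves \eqref{peak2}. Finally, replace $\Phi(\zeta)$ by $\{\Phi(\zeta)+\overline{\Phi(\bar\zeta)}\}/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

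Fix $\delta\in(0,1/8)$ and put $\tau'=(1-4\delta)\tau$. For each type we find $K$ with $\|K\|_p^2\le CN^{1-\delta/3}$ and
\begin{equation}\label{star}
\psi_K(\theta)=\omega(\theta)F_{\tau'}(T'\xi(\theta))+o(1)\qquad\text{uniformly on }I.
\end{equation}
Here $T'\ge(1-3\delta)T$. The function $\xi$ is increasing, with $\xi(\theta)/\theta\to1$ as $\theta\to0$ uniformly in $N$. The weight satisfies $\omega(0)=1$ and $0\le\omega\le1+o(1)$.

This suffices. Let $\epsilon_N\to0$ bound the error in \eqref{star}. For large $N$, the kernel $(K+\epsilon_N)/(\psi_K(0)+\epsilon_N)$ lies in $\mathcal K(N,p)$, and $|T'\xi|\ge\tau'$ on $J_{\tau/T}$. So $\limsup e(\tau/T,N,p)\le\sech^2(\tau'/2)$, and we let $\delta\to0$.

Passing to subsequences, we may assume that $\rho$ converges in $[1,\infty]$. For Types E and G, Lemma~\ref{lem:kappa} then gives a constant $\rho'\ge1$ such that eventually $\rho'\le\rho$ and $\kappa(\rho')\ge(1-\delta)\kappa(\rho)$. Lemma~\ref{lem:peak} is always applied with $\tau'$ in place of $\tau$.

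\medskip\noindent\textbf{Type E.}
Apply Lemma~\ref{lem:peak} with $\Omega=(1+\delta)D$, $S=\hat I$, $v(\zeta)=v_{\rho'}(\zeta/(1+\delta))$, $\kappa'=(1-\delta)\kappa(\rho')$ and $\lambda=(1-\delta)\ell$. The sets $D_0$ and $D$ are convex neighbourhoods of $0$. So \eqref{peak1} and the sub-mean inequality on discs of a fixed radius give
\begin{equation}\label{twobounds}
\frac{|\Phi(\zeta)|}{1+|\zeta|^2}\le
\begin{cases}Ce^{\lambda},&\zeta\in(1+\delta/2)D_0,\\ Ce^{\rho'\lambda},&\zeta\in(1+\delta/2)D.\end{cases}
\end{equation}

In case (E1), expand $\Phi(\zeta)=\sum_jd_j(1+\zeta)^j$. Cauchy's inequalities give, for some $\eta>0$,
\[
d_j^2\le Ce^{2\lambda-(\theta_++\eta)j},\qquad d_j^2\le Ce^{2\rho'\lambda-(\theta_++b+\eta)j}.
\]
Take an integer $x_0$ with $\beta_j>0$ for all $j\ge x_0$. Put $K(x_0+j)=d_j/\beta_{x_0+j}$, $K=0$ elsewhere, and $q(\theta)=e^{x_0\theta}$.

In case (E3) let $x_0=0$. In case (E2) take $x_0$ so that $f$ is bounded away from $0$ on compact subsets of $[x_0,\infty)$. Put $q(z)=e^{x_0z}(1-z/s_1)^{-4}$, where $s_1>\sup\{\Re\zeta:\zeta\in\Omega\}$, and
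\[
k(x)=\frac1{2\pi}\int_\R(q\Phi)(s+\iota y)\,e^{-(s+\iota y)x}\,dy,\qquad s\in(1+\delta/2)D\cap\R .
\]
The function $k$ is real, and by Cauchy's theorem it does not depend on $s$. By \eqref{twobounds}, $|k(x)|\le Ce^{\rho'\lambda-s(x-x_0)}$, with $C$ independent of $s$. The same bound holds with $1$ in place of $\rho'$ when $s\in(1+\delta/2)D_0$. In case (E2), letting $s\to-\infty$ shows that $k=0$ on $(-\infty,x_0)$. Fourier inversion gives $\int k(x)e^{\theta x}dx=q(\theta)\Phi(\theta)$ on $I$. Put $K=k/f$ where $k\neq0$, and $K=0$ elsewhere.

To bound $\E_0K^2=\int k^2/f$, take $2s$ slightly above $\theta_+$ for $x>0$. For $x<0$ in case (E3), take $2s$ slightly below $\theta_-$. To bound $\E_\theta K^2$, do the same with $\theta_++b$ and $\theta_-+a$.

In all three cases the tail condition now gives $\E_0K^2\le Ce^{2\lambda}$ and $\sup_I\E_\theta K^2\le Ce^{2\rho'\lambda}$. Therefore
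\[
\|K\|_p^2\le C\{N^{1-\delta}+p(N/p)^{1-\delta}\}\le CN^{1-\delta}.
\]
Also $\psi_K(\theta)=q(\theta)\Phi(\zeta(\theta))/L(\theta)$. By \eqref{peak2}, \eqref{star} holds with $T'=\kappa'\lambda$, $\xi=\zeta$ and $\omega=qe^{-c\lambda\zeta^2}/L$. Here $\omega\le1+o(1)$ because $q/L$ is continuous and equals $1$ at $0$.

\medskip\noindent\textbf{Type L.}
Let $g_{\hat I}$ be the Green function of $\C\setminus\hat I$ with pole at infinity. It satisfies
\begin{equation}\label{green}
g_{\hat I}(\zeta)=\{\kappa_0+O(|\zeta|)\}|\Im\zeta|\quad(\zeta\to0),\qquad\kappa_0=(|\hat a|\hat b)^{-1/2}.
\end{equation}
Put $n=\ln N/(\gamma\ln\ln N)$, so that $T=\kappa_0n$ and $\gamma n\ln n\sim\ln N$. Apply Lemma~\ref{lem:peak} with $\Omega=\C$, $S=(1+\delta)\hat I$, $v(\zeta)=g_{\hat I}(\zeta/(1+\delta))$, $\kappa'=(1-\delta)\kappa_0$ and $\lambda=(1-\delta)n$. By \eqref{peak1}, $\Phi$ is a polynomial of degree at most $\lambda+1$. It is bounded by $C$ on $S$, so by Bernstein's lemma its coefficients are at most $C^\lambda$.

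Let $\Delta=1$ in case (L1). In case (L2) let $\Delta=n^{-\gamma/2-\eta}$, with $0<\eta<\min\{1/\alpha,\gamma\delta/4\}$. For large $N$, the function $\xi(\theta)=(e^{\Delta\theta}-1)/\Delta$ maps $I$ into $S$, and
\[
\Phi(\xi(\theta))=\sum_{0\le j\le\lambda+1}d_je^{j\Delta\theta},\qquad|d_j|\le(C/\Delta)^{\lambda+1}.
\]

In case (L1), define $x_0$, $K$ and $q$ as for (E1). Then
\[
\sup_I\E_\theta K^2\le\exp\{(\gamma+o(1))\lambda\ln\lambda\}=N^{1-\delta+o(1)}.
\]

In case (L2), choose $x_0$ as for (E2). Put $K=d_j/(\Delta f)$ on $[x_0+j\Delta,x_0+(j+1)\Delta)$, $K=0$ elsewhere, and $q(\theta)=e^{x_0\theta}(e^{\Delta\theta}-1)/(\Delta\theta)$. The support of $K$ lies in $[x_0,Cn^{1/\alpha-\eta}]$, where $e^{\theta x}/f(x)\le e^{o(n)}$. So
\[
\sup_I\E_\theta K^2\le\exp\{(\gamma+2\eta)\lambda\ln n+O(n)\}\le N^{1-\delta/2+o(1)}.
\]

In both cases $\psi_K=q\,(\Phi\circ\xi)/L$, and the functions $q/L$ are equicontinuous on $I$. So \eqref{star} holds with $T'=\kappa'\lambda$.

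\medskip\noindent\textbf{Type S.}
Put $T'=(1-3\delta)T$ and $\psi(\theta)=F_{\tau'}(T'\theta)\sinc^2(\delta T'\theta)$. This function has exponential type at most $(1-\delta)T$, and $\int|\psi|\le C/T$. By the Paley--Wiener theorem, $\psi(\theta)=\int\check\psi(t)e^{\iota t\theta}dt$, where $\check\psi$ vanishes for $|t|>(1-\delta)T$ and $|\check\psi|\le C/T$. The real kernel $K(x)=\int\check\psi(t)e^{\iota tx}/\hat f(t)\,dt$ satisfies $\psi_K=\psi$ and $K^2\le N^{1-\delta+o(1)}$.

\medskip\noindent\textbf{Type G.}
Apply Lemma~\ref{lem:peak} with $\Omega=\C$, $S=\R$, $v=v_{\rho'}$, $\kappa'=(1-\delta)\kappa(\rho')$ and $\lambda=(1-\delta)\ell$. The sub-mean inequality on discs of a small fixed radius gives
\[
|\Phi(\zeta)|\le C(1+|\zeta|^2)\exp\{(1+\delta/2)\lambda Q_{\rho'}(\zeta)\}.
\]
Put $\psi(z)=\sinc^2(z/\sqrt\ell)\,\Phi(z/\sqrt\ell)$. We have $|\sinc\zeta|\le Ce^{|\Im\zeta|}/(1+|\zeta|)$ and $|\Im\zeta|\le Q_{\rho'}(\zeta)$. So for large $N$,
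\[
|\psi(z)|\le C\exp\big[(1-\delta/3)\min\{\ell+|z|^2/2,\ \rho'\ell+(\Im z)^2/2\}\big].
\]
Let $K(x)=\int\psi(x+\iota y)\phi(y)dy$. Then $K$ is real, $K^2\le C(N/p)^{1-\delta/3}$, and $\psi_K=\psi$ by the mean value property. Parseval's identity for Hermite polynomials gives
\[
\E_0K^2=\sum_{j\ge0}\frac{\psi^{(j)}(0)^2}{j!}=\frac1\pi\int_\C|\psi(z)|^2e^{-|z|^2}dA\le CN^{1-\delta/3}.
\]
Thus $\|K\|_p^2\le CN^{1-\delta/3}$. By \eqref{peak2}, \eqref{star} holds with $T'=\kappa'\lambda/\sqrt\ell$ and $\xi(\theta)=\theta$. \qed

\section{Proofs related to the lower bound}

We fix a probability measure $\Lambda$ on $J_{u_0}$. For NEFs it is $(\delta_a+\delta_b)/2$, for Type S it is $\delta_1$, and for Type G it is the standard Cauchy law conditioned on $|\theta|\ge1$. Put
\[
W=G_0+p\int G_\theta\,\Lambda(d\theta),\qquad M=\sqrt N\ln N .
\]
Let $\mathcal B$ be the space of bounded real Borel functions with compact support. In this appendix $N\to\infty$, so $\ln M\sim\ell$ and $T\to\infty$.

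\begin{lemma}\label{lem:growth}
Let $K=K_m\in\mathcal B$ satisfy $\sup_I|\psi_K|\le1$ and $\|K\|_{L^2(W)}\le M$. For each $\delta>0$ there is $C$ with the following property. For every $R>0$ and all large $m$, the function $w\mapsto\psi_K(w/T)$ is holomorphic on $|w|\le R$ and bounded there by $Ce^{(1+\delta)|\Im w|}$.
\end{lemma}

\begin{proof}
It is enough to obtain the factor $1+O(\delta)$ in the exponent for small $\delta$. For an NEF, write $\int K(x)e^{zx}\beta(dx)=\Phi(\zeta(z))$. Then $\Phi$ is entire, $|\Phi|\le C$ on $\hat I$, and $\psi_K=(\Phi\circ\zeta)/L$ near $0$. If $2\Re z=\theta+\theta'$ with $\theta\in I$ and $\theta'\in\Theta$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|\Phi(\zeta(z))|^2\le L(\theta)L(\theta')\,\E_\theta K^2 .
\end{equation}
Here $\E_0K^2\le M^2$. Also $\E_\theta K^2\le CM^2/p$ on $I$, because $e^{\theta x}\le e^{ax}+e^{bx}$. Note that $\zeta(w/T)=w/T+O(T^{-2})$ for $|w|\le R$.

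\emph{Type E.} By \eqref{CS}, $|\Phi|\le CM$ on $(1-\delta)D_0$ and $|\Phi|\le CMp^{-1/2}$ on $(1-\delta)D$. In cases (E1) and (E2) this uses $L\le1$ on $(-\infty,0]$. So $\{\ln|\Phi((1-\delta)\zeta)|-\ln C\}/\ln M$ belongs to the class in \eqref{obst}. Hence
\[
|\Phi(\zeta)|\le C\exp\{v_\rho(\zeta/(1-\delta))\ln M\},
\]
and \eqref{slope} gives the claim.

\emph{Type L.} The tail conditions give $\ln\sum_j\beta_jt^j\le t^{1/\gamma+o(1)}$ as $t\to\infty$ in case (L1). They give $\ln L(s)\le|s|^{2/\gamma+o(1)}$ as $|s|\to\infty$ in case (L2). By \eqref{CS} with $\theta=0$, $|\Phi|\le Me^{o(\ell)}$ on the disc $|\zeta|\le\ell^{\gamma/2-\delta}$. On its boundary $g_{\hat I}\ge(\gamma/2-\delta)\ln\ell-C$. By the maximum principle, on this disc
\[
\ln|\Phi(\zeta)|\le C+\frac{\{1+o(1)\}\,\ell}{(\gamma/2-\delta)\ln\ell}\,g_{\hat I}(\zeta).
\]
Now use \eqref{green}.

\emph{Type S.} The function $e^{-z^2}\psi_K(z)=e^{-z^2}\int K(x)f(x-z)dx$ is bounded by $CM$ on $|\Im z|\le(1-\delta)s_0$, and by $1$ on $\R$. The three-lines theorem bounds it by $(CM)^{|\Im z|/\{(1-\delta)s_0\}}$.

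\emph{Type G.} The density of $W$ is at least $\phi(x)$, and also at least $p/\{C(1+x^2)\}$. So the Cauchy--Schwarz inequality gives
\[
|\psi_K(z)|\le CM\min\big\{e^{|z|^2/2},\ p^{-1/2}(1+|z|)e^{(\Im z)^2/2}\big\}.
\]
Put $\Phi(\zeta)=\psi_K(\sqrt\ell\zeta)\sinc\zeta$. Then $|\Phi|\le1$ on $\R$. Since $Q_\rho\ge\max\{1,|\Im\zeta|\}$, we also have $\ln|\Phi|\le(\ell+C\ln\ell)Q_\rho$. Hence $\ln|\Phi|\le(\ell+C\ln\ell)v_\rho$. Apply \eqref{slope} at $\zeta=w/(T\sqrt\ell)$.
\end{proof}

\begin{lemma}\label{lem:cheb}
Suppose $uT\to\tau\in(0,\infty)$ and $0<\varepsilon<\sech\tau$. For all large $m$ and all $K\in\mathcal B$,
\[
|\psi_K(0)|\le\max\Big\{\varepsilon^{-1}\sup_{J_u}|\psi_K|,\ M^{-1}\|K\|_{L^2(W)}\Big\}.
\]
\end{lemma}

\begin{proof}
Otherwise, along a subsequence, there are $K=K_m$ with $\psi_K(0)=1$, $\sup_{J_u}|\psi_K|<\varepsilon$ and $\|K\|_{L^2(W)}<M$. The supremum $A_m=\sup_I|\psi_K|\ge1$ is attained in $[-u,u]$. Apply Lemma~\ref{lem:growth} to $K/A_m$. By Montel's theorem we may assume that $\psi_K(w/T)/A_m$ converges locally uniformly to an entire function $\Psi$, which has exponential type at most $1$ and is real on $\R$. We may also assume $A_m\to A\in[1,\infty]$.

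Then $\max_{[-\tau,\tau]}|\Psi|=1$, while $|\Psi(x)|\le\varepsilon/A$ for real $|x|\ge\tau$. The identity theorem forces $A<\infty$, and $\Psi(0)=1/A$. The function
\[
\widetilde\Psi(z)=\tfrac12\big\{\Psi(\sqrt{z^2+\tau^2})+\Psi(-\sqrt{z^2+\tau^2})\big\}
\]
is entire and has exponential type at most $1$. On $\R$ it is real and bounded by $\varepsilon/A$. By (F1), $1/A=\widetilde\Psi(\iota\tau)\le(\varepsilon/A)\cosh\tau$. This contradicts $\varepsilon<\sech\tau$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

Increasing $u$ shrinks $\mathcal Q_m(u,p)$, so we may assume $\tau>0$. Since $\tanh^2(\tau/2)=(1-\sech\tau)/(1+\sech\tau)$, we can choose $\varepsilon<\sech\tau$ with $r>(1-\varepsilon)/(1+\varepsilon)$.

Embed $\mathcal B$ in $C_0(J_u)\times L^2(W)$ by $K\mapsto(\psi_K,K)$. Give this product the norm on the right side of Lemma~\ref{lem:cheb}. The functional $K\mapsto\psi_K(0)$ then has norm at most $1$. By the Hahn--Banach and Riesz theorems, there are a signed measure $\sigma=\sigma_+-\sigma_-$ on $J_u$ and $g\in L^2(W)$ with
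\[
G_0=\int G_\theta\,\sigma(d\theta)+gW,\qquad\varepsilon\|\sigma\|+M\|g\|_{L^2(W)}\le1 .
\]
Comparing total masses shows that $s=\sigma(J_u)$ satisfies $|1-s|\le\sqrt2/M$.

Fix $\delta>0$ with $(1+\delta)p_\infty<r$. Put $\pi_-=(1+\delta)p$, $\pi_+=\pi_-/r$ and $t=(\pi_+-\pi_-)/s$. For large $m$ we have $\pi_+\le1$. Since $\sigma_-(J_u)\le(1/\varepsilon-s)/2$,
\[
\limsup\frac{t\sigma_-(J_u)}{\pi_-}\le\Big(\frac1r-1\Big)\frac{1-\varepsilon}{2\varepsilon}<1 .
\]
So for large $m$,
\[
\Pi_\pm=(1-\pi_\pm)\delta_0+t\sigma_\pm+\{\pi_--t\sigma_-(J_u)\}\Lambda
\]
are probability measures with $\Pi_\pm(J_u)=\pi_\pm$. Their mixtures $H_\pm=\int G_\theta\,\Pi_\pm(d\theta)$ satisfy
\[
H_+-H_-=t\{(1-s)G_0-gW\},\qquad H_-\ge W/C .
\]
As $dG_0/dW\le1$ and $t\le Cp$, we obtain
\[
\chi^2(H_+\|H_-)\le Cp^2/M^2=C/(m\ln^2N).
\]
The identity $1+\chi^2(H_+^{\otimes m}\|H_-^{\otimes m})=\{1+\chi^2(H_+\|H_-)\}^m$ shows that the two product laws have total variation distance tending to $0$.

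Finally, condition $\Pi_\pm^{\otimes m}$ on the event $|\pi_{1,m}/\pi_\pm-1|\le(mp)^{-1/3}$. Since $mp\ge N\to\infty$, this event has probability tending to $1$ by Chebyshev's inequality. For large $m$ it implies $\pi_{1,m}\ge p$. The conditioned priors have the required properties. \qed

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}

Passing to subsequences, assume $uT\to\tau\in[0,\infty]$ and $p\to p_\infty$.

The constant $2p/(1+p)$ has relative error at most $(1-p)/(1+p)$. By \eqref{var} and \eqref{bias}, the estimator $2\hat\varphi(K_m)/(2-e_m)$ has risk at most
\[
\frac{e_m}{2-e_m}+\frac{2\|K_m\|_p}{\sqrt N}=\frac{e_m}{2-e_m}+o(1).
\]
Since $e(u,N,p)$ is nonincreasing in $u$, Proposition~\ref{prop:upper} gives $\limsup e_m\le\sech^2(\tau/2)=2/(1+\cosh\tau)$. For $\tau=0$ this is just $e_m\le1$. So the risk is at most $\sech\tau+o(1)$.

For the lower bound we may assume $\tau<\infty$ and $p_\infty<1$. Take $r$ and $P_\pm$ from Proposition~\ref{prop:lower}. An estimator with maximal risk $R\le2$ satisfies
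\[
(\pi_++\pi_-)\{R+o(1)\}\ge\E_{P_+}|\hat\pi-\pi_+|+\E_{P_-}|\hat\pi-\pi_-|\ge(\pi_+-\pi_-)\{1-o(1)\}.
\]
Thus $\liminf R_m\ge(1-r)/(1+r)$. Let $r$ decrease to $\max\{\tanh^2(\tau/2),p_\infty\}$. \qed

\subsection{Proof of Corollary~\ref{cor:iff}}

Sufficiency follows from Theorem~\ref{thm:main}. For necessity, note that a uniformly consistent estimator yields a test with vanishing errors between any two priors on $\mathcal Q_m(u,p)$ under which $\pi_{1,m}/\pi_\pm\to1$, provided $\pi_-/\pi_+$ is a constant less than $1$. If $N\to\infty$ and $uT$ is bounded along a subsequence, this contradicts Proposition~\ref{prop:lower}.

Suppose instead that $p\le C_0m^{-1/2}$ along a subsequence. Take $\pi_-=2C_0m^{-1/2}$, $\pi_+=3C_0m^{-1/2}$ and $\Pi_\pm=(1-\pi_\pm)\delta_0+\pi_\pm\delta_{u_0}$. Then $\chi^2(H_+\|H_-)\le C/m$. So the product laws have bounded $\chi^2$-divergence, and no test between them has vanishing errors. Conditioning the priors as in the proof of Proposition~\ref{prop:lower} gives a contradiction. \qed

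\subsection{Proof of Proposition~\ref{prop:laplace}}

Let $B$ be a smooth function supported in $[-1,1]$ with $B(0)=1$, and put $K(x)=B(x/u)-u^{-2}B''(x/u)$. Since $f-f''=\delta_0$, we have $\psi_K(\theta)=B(\theta/u)$. So $\hat\varphi(K)$ is unbiased on $\mathcal Q_m(u,p)$. Also $\|K\|_p^2\le C\int K^2dx\le Cu^{-3}$, and \eqref{var} proves sufficiency.

Suppose $mp^2u^3$ is bounded along a subsequence. This remains true when $p$ is replaced by $\max\{p,m^{-1/2}\}$, which only shrinks the class. Choose $\delta>0$ with $(1+2\delta)p\le1-\delta$ for large $m$. Take $\pi_-=(1+\delta)p$, $\pi_+=(1+2\delta)p$ and
\[
\Pi_\pm=(1-\pi_\pm)\delta_0+\pi_\pm(\delta_u+\delta_{-u})/2 .
\]
The ratio $\{f(x-u)+f(x+u)\}/\{2f(x)\}$ equals $\cosh u$ for $|x|\ge u$ and is $1+O(u)$ for $|x|<u$. Hence $\chi^2(H_+\|H_-)\le Cp^2u^3\le C/m$. We conclude as in the preceding proof. \qed

\subsection{Proof of Theorem~\ref{thm:adapt}}

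Let $j_*$ be the index with $p_{j_*}\le\pi_{1,m}<2p_{j_*}$. Then $j_*\to\infty$, and $T(N_{j_*},p_{j_*})\sim T_m$ by Lemma~\ref{lem:kappa}. Put $Z_{j,k}=\hat\varphi(K_{j,k})-\E\hat\varphi(K_{j,k})$. By \eqref{var},
\[
\E Z_{j,k}^2\le Cj^{-8}\max\{p_j^2,\ p_j\pi_{1,m}\}.
\]
There are $j$ values of $k$ for each $j$. Therefore
\[
\Pr\{Z_{j,k}>p_j/j\text{ for some }j>j_*,\ k\le j\}\le C\sum_{j>j_*}j^{-5}\to0,
\]
\[
\sum_{j\le j_*}\sum_{k\le j}\frac{\E|Z_{j,k}|}{\pi_{1,m}}\le C\sum_{j\le j_*}j^{-3}2^{(j-j_*)/2}\to0 .
\]
Each $\psi_{K_{j,k}}$ is nonnegative and equals $1$ at $0$, so $\E\hat\varphi(K_{j,k})\le\pi_{1,m}$. Together these facts give $\hat\pi^*\le\{1+o_P(1)\}\pi_{1,m}$.

For the lower bound, pass to a subsequence with $u_mT_m\to\tau\in[0,\infty]$. The case $\tau=0$ holds because $\hat\pi^*\ge0$. Otherwise fix $k$ with $\tau_k<\tau$. For large $m$ we have $k\le j_*$ and $\tau_k/T(N_{j_*},p_{j_*})\le u_m$. By Proposition~\ref{prop:upper} and \eqref{bias},
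\[
\frac{\hat\pi^*}{\pi_{1,m}}\ge\frac{\hat\varphi(K_{j_*,k})}{\pi_{1,m}}-\frac1{j_*}\ge\tanh^2(\tau_k/2)-o_P(1).
\]
Let $\tau_k$ increase to $\tau$. For $\bth\in\mathcal Q_m(u,p)$ we have $u_m\ge u$ and, by Lemma~\ref{lem:kappa}, $T_m\ge T(N,p)/C$. As the sequence $\bth$ was arbitrary, uniform consistency follows. This proves part 1.

For part 2, apply Proposition~\ref{prop:lower} with a ratio $r'$ such that $\tanh^2(\tau/2)<r'<\min\{r,1\}$. We have $\hat\pi\le\{1+o_P(1)\}\pi_-$ under $P_-$, and hence also under $P_+$. So the average of $\Pr(\hat\pi/\pi_{1,m}\le r)$ over the prior defining $P_+$ tends to $1$. Some $\bth$ in its support attains at least this average. \qed

\end{document}
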